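\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title{Strichartz estimates for the Schr\"odinger equation in layered media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger equation on $\R^d$, $d\ge2$, whose principal coefficient is a positive step function of one coordinate. On the line such a coefficient satisfies all the Strichartz estimates of the free equation. We show that in higher dimension the scale-invariant $L^p$ estimates hold locally in time if and only if no layer has a smaller coefficient than both of its neighbours. In the plane this condition is also equivalent to the $L^4$ estimate without loss, and a symmetric slab that violates it loses exactly $1/36$ of a derivative. The estimates without loss hold globally in time if and only if there is at most one interface.
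\end{abstract}

\maketitle

\section{Introduction}

The free Schr\"odinger group on $\R^d$ preserves the $L^2$ norm, and its kernel has size $|t|^{-d/2}$. These two facts give the Strichartz estimates (\cite{Str}, \cite{KT})
\begin{equation}\label{free}
\|e^{it\Delta}f\|_{L^q(\R,L^r(\R^d))}\le C\|f\|_{L^2(\R^d)}
\end{equation}
for the admissible pairs, by which we mean those with $2<q<\infty$ and
\[
s_c(q,r):=\frac d2-\frac dr-\frac2q=0.
\]
When $s_c(q,r)>0$ the same bound holds with the $H^{s_c}$ norm on the right, and it is called scale-invariant. Much of the theory of the nonlinear equation rests on these inequalities \cite{Caz}.

In this article we determine what remains of them in a layered medium. We consider, for $d\ge2$,
\begin{equation}\label{eq}
iu_t=Hu,\qquad H=-\operatorname{div}\big(a(x)\nabla\big),\qquad (x,y)\in\R\times\R^{d-1},
\end{equation}
where $a$ is a positive step function with $N$ jumps, taking successively the values $a_0,\dots,a_N$. The question is for which exponents
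\begin{equation}\label{S}
\|e^{-itH}f\|_{L^q([0,1],L^r(\R^d))}\le C\|(1+H)^{s/2}f\|_{L^2(\R^d)}.
\end{equation}
For $0\le s\le1$ the norm on the right is equivalent to that of $H^s(\R^d)$.

On the line the answer is known. Banica \cite{B} proved dispersion for every step function. Burq and Planchon \cite{BP} proved the global Strichartz estimates for all coefficients of bounded variation, and Beli, Ignat and Zuazua \cite{BIZ} obtained dispersion when the variation of $\log a$ is less than $2\pi$. In higher dimension the general results need more regularity. There is no loss for non-trapping $C^2$ metrics \cite{ST}, and there are estimates with loss for smooth or Lipschitz metrics on compact manifolds (\cite{BGT}, \cite{An}).

Frey and Schippa \cite{FS} allow jumps in every dimension, for operators $\sum_j\partial_j a_j(x_j)\partial_j$ in which the variables separate. This excludes \eqref{eq}, where the coefficient of $\Delta_y$ depends on $x$, so that waves are refracted and may be totally reflected. Lee and Rose \cite{LR} have recently shown that refraction spoils the Euclidean $L^p$ local smoothing estimates for the wave equation in stratified media. We know of no earlier result that decides whether \eqref{S} holds with $s=s_c$ for the operator $H$.

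Equation \eqref{eq} is the effective mass model of a semiconductor heterostructure, with zero band offsets \cite{BDu}. The same operator describes sound in a stratified fluid \cite{W}, where a slow layer between two faster ones acts as a waveguide. Accordingly, we call the $j$-th layer a \emph{channel} if
\[
1\le j\le N-1\qquad\text{and}\qquad a_j<\min(a_{j-1},a_{j+1}).
\]
Our main result says that channels are the only obstruction.

\begin{theo}\label{main}
Let $d\ge2$. The following are equivalent.
\begin{enumerate}
\item[(i)] The medium has no channel.
\item[(ii)] Estimate \eqref{S} holds with $q=r=p$ and $s=s_c(p,p)$ for every $p$ with $2(d+2)/d<p<\infty$.
\end{enumerate}
If $d=2$, they are also equivalent to
\begin{enumerate}
\item[(iii)] $\|e^{-itH}f\|_{L^4([0,1]\times\R^2)}\le C\|f\|_{L^2(\R^2)}$.
\end{enumerate}
\end{theo}

The loss caused by a channel can be measured, and we find it exactly in the basic example.

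\begin{theo}\label{loss}
{\rm (a)} Let $d\ge2$ and suppose that the medium has a channel. If \eqref{S} holds for some $q\ge1$, $r\ge2$ and $s\ge0$, then
\[
s\ge\frac19\Big(\frac12-\frac1r\Big).
\]
{\rm (b)} Let $d=2$, $N=2$ and $a_0=a_2>a_1$. Then \eqref{S} holds with $q=r=4$ if and only if $s\ge1/36$.
\end{theo}

Thus the theorems of \cite{B} and \cite{BP} fail in every dimension $d\ge2$, already for two arbitrarily small jumps. The restriction to bounded times in Theorem \ref{main} cannot be removed.

\begin{theo}\label{global}
Let $d\ge2$ and let $(q,r)$ be admissible. The global estimate \eqref{free} holds for $e^{-itH}$ if and only if $N\le1$.
\end{theo}

Without channels, a wave that grazes the walls of a bounded layer still stays in it for a long time. We therefore compare the layer with $\T\times\R^{d-1}$ rather than with $\R^d$, and show that the Strichartz estimates on this product pass to $H$. In a channel the waves are trapped, and the phase shift of total reflection has a square root singularity at the critical angle. At frequency $\lambda$ it cancels the curvature of the dispersion relation on an interval of length $\lambda^{1/9}$. The resulting inflection point is known in acoustics as the Airy phase \cite{Pe}. That quasimodes can obstruct Strichartz estimates for rough coefficients goes back to \cite{SS}.

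Theorem \ref{main} has the usual nonlinear consequence.

\begin{cor}
Let $d=2$ and suppose that there is no channel. For every $f\in L^2(\R^2)$ there is $T>0$ such that
\[
iu_t=Hu\pm|u|^2u,\qquad u(0)=f,
\]
has a unique solution in $C([0,T],L^2)\cap L^4([0,T]\times\R^2)$. The mass is conserved, and the solution is global if $\|f\|_{L^2}$ is small.
\end{cor}

Indeed, (iii) and the Christ--Kiselev lemma \cite{CK} bound the Duhamel operator from $L^{4/3}$ to $L^4\cap C_tL^2$, and the fixed point argument of \cite[Section 4.7]{Caz} applies.

Section \ref{notations} fixes the notation and recalls the results we use. Section \ref{nochannel} treats media without channels. Parts (a) and (b) of Theorem \ref{loss} are proved in Sections \ref{channel} and \ref{slab}, and Section \ref{open} lists some questions that remain.

\section{Notations and Preliminaries}\label{notations}

The jumps of $a$ are at $x_1<\dots<x_N$. We put $x_0=-\infty$ and $x_{N+1}=\infty$, so that $a=a_j$ on $I_j=(x_j,x_{j+1})$, with $a_{j-1}\ne a_j$. The operator $H$ is defined by its quadratic form on $H^1(\R^d)$. The Fourier transform in $y$ decomposes it into the operators
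\[
H_\eta w=-(aw')'+a|\eta|^2w,\qquad D(H_\eta)=\{w\in H^1(\R):\ aw'\in H^1(\R)\}.
\]

We write $\|\cdot\|$ for $L^2$ norms and $\T=\R/2\pi\Z$. Implicit constants may depend on $a$, $d$ and the exponents. We fix a real Schwartz function $\chi(t)$ with $\chi\ge1$ on $[0,1]$ and with Fourier transform supported in $[-1/2,1/2]$.

In \eqref{S} the interval $[0,1]$ can be replaced by any bounded interval. The validity of \eqref{S} is therefore unaffected if we translate or dilate the medium, or multiply $a$ by a constant.

For $\lambda\ge1$ we say that $f$ \emph{has energy $\lambda^2$} if $f=\mathbf 1_{[\lambda^2/4,4\lambda^2]}(H)f$. In that case $\|f\|_{H^1}\lesssim\lambda\|f\|$, and the frequencies of $f$ in $y$ satisfy $|\eta|\lesssim\lambda$.

\begin{lemma}\label{LP}
Let $2\le q,r<\infty$. If
\[
\|e^{-itH}f\|_{L^q([0,1],L^r)}\lesssim\lambda^s\|f\|
\]
for all large $\lambda$ and all $f$ of energy $\lambda^2$, then \eqref{S} holds.
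\end{lemma}

\begin{proof}
The heat kernel of $H$ has Gaussian upper bounds \cite{Ar}. Hence bounded energies are mapped from $L^2$ to $L^r$. Moreover, the Mikhlin--H\"ormander theorem holds for $H$ \cite{DOS}, and with it the Littlewood--Paley inequality in $L^r$ for a dyadic partition of the spectrum. Minkowski's inequality concludes the proof.
\end{proof}

The model for a bounded layer is the estimate
\begin{equation}\label{W}
\|e^{it\Delta}g\|_{L^q([0,1],L^r(\T\times\R^{d-1}))}\lesssim\lambda^s\|g\|,
\end{equation}
for all $\lambda\ge1$ and all $g$ whose frequencies are at most $\lambda$.

\begin{theo}\label{known}
Estimate \eqref{W} holds in the following cases:
\begin{enumerate}
\item[(a)] $d=2$, $q=r=4$ and $s=0$ (Takaoka and Tzvetkov \cite{TT});
\item[(b)] $q=r=p>2(d+2)/d$ and $s=s_c(p,p)$ (Barron \cite[Proposition 4.1]{Bar}, after \cite{BD} and \cite{KV}).
\end{enumerate}
\end{theo}

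\section{The case without channels}\label{nochannel}

In this section there is no channel. This means that the sequence $a_j$ first increases and then decreases, where either part may be empty. We write $u=e^{-itH}f$.

\subsection{The description of the proof}
We shall prove the following comparison principle.

\begin{prop}\label{transfer}
Let $2<q<\infty$, $2\le r<\infty$ and $s\ge s_c(q,r)\ge0$. If $N\le1$, or if \eqref{W} holds, then \eqref{S} holds.
\end{prop}

Together with Theorem \ref{known}, this shows that (i) implies (ii) and (iii) in Theorem \ref{main}. The converse implications follow from Theorem \ref{loss}(a), since $s_c(p,p)\to0$ as $p\to2(d+2)/d$.

The interfaces enter the proof only through a smoothing estimate, which is established in \S\ref{proofsmooth}.

\begin{prop}\label{smooth}
Let $I$ be a bounded interval. If $f$ has energy $\lambda^2$, then
\[
\int_{t_0}^{t_0+1}\Big(\frac1\lambda\|u_x\|^2_{L^2(I\times\R^{d-1})}+\lambda\sum_{j=1}^N\|u(t,x_j,\cdot)\|^2\Big)dt\lesssim_I\|f\|^2,
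\]
uniformly in $t_0\in\R$ and $\lambda\ge1$.
\end{prop}

\subsection{Proof of Proposition \ref{transfer}}
We may assume that $N\ge1$, that $f$ has energy $\lambda^2$ and that $\|f\|=1$. We fix a layer $\Omega=I_j\times\R^{d-1}$ and regard $u$ as a solution of the free equation in $\Omega$ with nonzero Dirichlet data. Such problems are studied in \cite{Au} and \cite{RS}. In a bounded layer, however, the normal derivative of a Dirichlet solution is too large on unit time intervals to be paired with the trace of $u$. We shall remedy this by damping the test function.

We write $\|\cdot\|_\partial$ for the norm of $L^2(\partial\Omega)$. Let $A=-\partial_x^2$ on $I_j$ with Dirichlet conditions, and set
\[
L=a_j(A-\Delta_y),\qquad Q=\mathbf 1_{[0,\Lambda^2]}(A),\qquad \Lambda^2=10\lambda^2/\min a.
\]
If $\phi=Q\phi$ has frequencies $|\eta|\lesssim\lambda$ in $y$, then
\begin{equation}\label{model}
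\|e^{-itL}\phi\|_{L^q([0,1],L^r(\Omega))}\lesssim\lambda^s\|\phi\|.
\end{equation}
This follows by odd reflection, from \eqref{W} if $I_j$ is bounded, and from \eqref{free} and Bernstein's inequality if it is not.

We put $v(t)=e^{itL}Qu(t)$ and
\[
\omega(J)=\int_J\Big(1+\frac1\lambda\|u_x\|_{L^2(\Omega)}^2+\lambda\|u\|_\partial^2\Big)dt,
\]
where the middle term is omitted if $I_j$ is unbounded. By Proposition \ref{smooth}, $\omega([0,1])\lesssim1$.

\begin{lemma}\label{holder}
For $J=[t_1,t_2]$ we have $\|v(t_2)-v(t_1)\|^2\lesssim\omega(J)$.
\end{lemma}

\begin{proof}
Suppose first that $I_j$ is bounded. Let $\phi$ be as in \eqref{model}, with $\|\phi\|=1$. Put $W=A/\lambda$ and
\[
M(t)=\frac{e^{-(t-t_1)W}+e^{-(t_2-t)W}}{1+e^{-(t_2-t_1)W}},\qquad \psi(t)=M(t)e^{-itL}\phi.
\]
Then $M(t_1)=M(t_2)=1$ and $i\psi_t=L\psi+F$, where $F=iM'e^{-itL}\phi$. If $W$ is a positive number, then $0\le M\le1$ on $J$ by convexity, and $\int_J(WM^2+W^{-1}M'^2)\,dt\le4$. The spectral theorem therefore gives
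\[
\int_J\big(\|W^{1/2}\psi\|^2+\|W^{-1/2}F\|^2\big)dt\le4.
\]
Since $W\lesssim\lambda$ on the range of $Q$, we obtain $\int_J(\|\psi_x\|^2+\|F\|^2)\,dt\lesssim\lambda$. We also have $\|\psi\|\le1$ and $\|\psi_x\|\le\Lambda$ on $J$.

Let $m(x)$ be the affine function equal to $-1$ at $x_j$ and to $1$ at $x_{j+1}$. Integration by parts gives
\[
\frac d{dt}\im\int_\Omega m\bar\psi\psi_x=2a_jm'\|\psi_x\|^2-a_j\|\psi_x\|_\partial^2+\re\int_\Omega\bar F(2m\psi_x+m'\psi).
\]
With Poincar\'e's inequality for the last term, this yields
\begin{equation}\label{hidden}
\int_J\|\psi_x\|_\partial^2\,dt\lesssim\lambda.
\end{equation}

We now differentiate $\int_\Omega u\bar\psi$ in time and use Green's formula:
\[
|\langle v(t_2)-v(t_1),\phi\rangle|\le\int_J\Big(a_j\|u\|_\partial\|\psi_x\|_\partial+\|W^{1/2}Qu\|\,\|W^{-1/2}F\|\Big)dt.
\]
The first term is $O(\omega(J)^{1/2})$ by \eqref{hidden}. For the second, we integrate by parts in each of the $O(\lambda)$ sine coefficients of $Qu$ and find
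\[
\|A^{1/2}Qu\|^2\lesssim\|u_x\|_{L^2(\Omega)}^2+\lambda\|u\|_\partial^2.
\]
So the second term is $O(\omega(J)^{1/2})$ as well.

If $I_j$ is a half-line, we take $M=1$, $F=0$ and $m=\pm1$ constant. Then \eqref{hidden} still holds, and the second term is absent.
\end{proof}

We pass from the lemma to a Strichartz estimate by the dyadic argument of \cite{CK} and \cite{KoT}. Divide $[0,1]$ into $2^l$ intervals of equal $\omega$-measure. Let $v_l$ be the step function that equals, on each interval, the value of $v$ at its left endpoint. Then $v_l\to v$ uniformly, and $v_{l+1}-v_l$ has at most $2^{l+1}$ steps, each of norm $O(2^{-l/2})$. Applying \eqref{model} to each step and using $q>2$, we get
\[
\|Qu\|_{L^q([0,1],L^r(\Omega))}\lesssim\lambda^s\sum_{l\ge0}2^{l/q-l/2}\lesssim\lambda^s.
\]

It remains to estimate $(1-Q)u$. Let $u_k(t,y)$ be the sine coefficient of $u$ on $I_j$ at the frequency $k$, or its sine transform if $I_j$ is a half-line. It satisfies
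\begin{equation}\label{sine}
i\partial_tu_k=a_j(k^2-\Delta_y)u_k-a_jk\,g_k,
\end{equation}
where $g_k$ is a sum, with signs, of the traces of $u$ on the walls of $\Omega$. By Proposition \ref{smooth}, these traces multiplied by $\chi$ have norm $O(\lambda^{-1/2})$ in $L^2_{t,y}$.

The time frequencies of $\chi u$ are at most $5\lambda^2$. For $k>\Lambda$ equation \eqref{sine} is therefore elliptic, and
\[
\|\chi u_k\|_{L^2_{t,y}}\lesssim k^{-1}\lambda^{-1/2}+k^{-2}\|\chi'u_k\|_{L^2_{t,y}}.
\]
For $K=2^l\Lambda$, $l\ge0$, let $Q_K$ be the projection onto $K<k\le2K$. Summing over $k$ gives $\|\chi Q_Ku\|_{L^2_{t,x,y}}\lesssim(K\lambda)^{-1/2}$. Bernstein's inequality in $x$, $y$ and $t$ then gives
\[
\|\chi Q_Ku\|_{L^qL^r}\lesssim K^{\frac12-\frac1r}\lambda^{(d-1)(\frac12-\frac1r)+1-\frac2q}(K\lambda)^{-\frac12}=\lambda^{s_c}(\lambda/K)^{1/r}.
\]
This is summable in $K$. We add the contributions of the layers and apply Lemma \ref{LP}. \qed

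\subsection{Proof of Proposition \ref{smooth}}\label{proofsmooth}
Oblique waves are controlled by a Morawetz multiplier, as is customary in transmission problems (\cite{Fo}, \cite{MS}). This is the only place where the absence of channels is used.

\begin{lemma}\label{mor}
For $f\in H^1(\R^d)$, $T>0$ and a bounded interval $I$,
\[
\int_0^T\Big(\|u_x\|^2_{L^2(I\times\R^{d-1})}+\sum_j\|\nabla_yu(t,x_j,\cdot)\|^2\Big)dt\lesssim_I\|f\|\,\|f\|_{H^1}+T\|f\|^2.
\]
\end{lemma}

\begin{proof}
Fix $\eta$ and let $w=e^{-itH_\eta}w_0$. By density we may take $w_0\in D(H_\eta^2)$. Let $m(x)=\arctan(x-x_*)$, where $x_*$ is a point of the layer on which $a$ is largest. We have
\[
\frac d{dt}\im\int m\bar ww'=\re\int\overline{H_\eta w}\,(2mw'+m'w),
\]
and
\[
2\re\big(\overline{H_\eta w}\,w'\big)=-a^{-1}(|aw'|^2)'+a|\eta|^2(|w|^2)'.
\]
The functions $w$ and $aw'$ are continuous. Writing $[\,\cdot\,]_j$ for the jump at $x_j$, we obtain
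\begin{align*}
\frac d{dt}\im\int m\bar ww'={}&2\int m'a|w'|^2+\re\int m''a\bar ww'\\
&+\sum_jm(x_j)\Big([a^{-1}]_j\,|aw'|^2(x_j)-[a]_j\,|\eta|^2|w(x_j)|^2\Big).
\end{align*}
Since there is no channel, $m(x_j)[a]_j<0$ and $m(x_j)[a^{-1}]_j>0$ for every $j$. Since $|m''|\le m'$, the second integral is at most $\int m'a|w'|^2+C\|w\|^2$ in absolute value. We integrate in $t$ and $\eta$, and use the conservation of mass and energy.
\end{proof}

Lemma \ref{mor} gives the bound on $u_x$ in Proposition \ref{smooth}. It also gives the bound on the traces for the part of $f$ with $|\eta|\ge c\lambda$, where $c^2=1/(8\max a)$.

For the other part we use the recursion of \cite{B} and \cite{BI}, which keeps the reflection coefficient strictly inside the unit disc.

\begin{lemma}
If $|\eta|\le c\lambda$ and $w_0=\mathbf 1_{[\lambda^2/4,4\lambda^2]}(H_\eta)w_0$, then for every $x$
\[
\int_\R|e^{-itH_\eta}w_0(x)|^2dt\lesssim\lambda^{-1}\|w_0\|^2.
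\]
\end{lemma}

\begin{proof}
For $E\in[\lambda^2/4,4\lambda^2]$ all the numbers $k_j=(E/a_j-|\eta|^2)^{1/2}$ are real and comparable to $\lambda$. Put $Z_j=a_jk_j$. Let $\psi_+$ be the solution of $H_\eta\psi=E\psi$ equal to $e^{ik_Nx}$ on $I_N$. On $I_j$ define $\rho$ by
\[
Y_+:=\frac{a\psi_+'}{\psi_+}=iZ_j\frac{1-\rho}{1+\rho}.
\]
Then $\rho=0$ on $I_N$, the modulus of $\rho$ is constant on each layer, and
\[
\rho(x_j-)=\frac{\gamma_j+\rho(x_j+)}{1+\gamma_j\rho(x_j+)},\qquad \gamma_j=\frac{Z_{j-1}-Z_j}{Z_{j-1}+Z_j}.
\]
The $\gamma_j$ stay in a compact subset of $(-1,1)$. By induction on the number of interfaces crossed, $|\rho|\le\rho_0<1$ with $\rho_0$ depending only on $a$. Hence $\im Y_+\gtrsim\lambda$. The same holds for $Y_-=-a\psi_-'/\psi_-$, where $\psi_-=e^{-ik_0x}$ on $I_0$.

The diagonal value of the resolvent kernel at $E+i0$ is $-(Y_++Y_-)^{-1}$, which is $O(1/\lambda)$. So in our range of energies the spectral measure of the Dirac mass at $x$ has a density bounded by $C/\lambda$. Plancherel's theorem in $t$ gives the lemma, as in \cite{Ka}.
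\end{proof}

This completes the proof of Proposition \ref{smooth}.

\subsection{Proof of Theorem \ref{global}}
If $N\le1$, Proposition \ref{transfer} gives \eqref{S} with $s=0$. After a translation the medium is invariant under dilations, so the estimate holds on every time interval with the same constant.

Let $N\ge2$. If there is a channel, the estimate fails by Theorem \ref{loss}(a). Suppose that there is none and that the global estimate holds. Take $k=\pi/|I_1|$, a function $h$ with $\hat h\in C_c^\infty(\R^{d-1})$, and
\[
f=\mathbf 1_{I_1}(x)\sin\big(k(x-x_1)\big)\,e^{i\lambda y_1}h(y).
\]
By Lemma \ref{mor}, for fixed $T$ the traces of $u$ tend to $0$ in $L^2([0,T]\times\R^{d-1})$ as $\lambda\to\infty$. By \eqref{sine}, the coefficient $u_k$ differs by $o(1)$ in $L^\infty([0,T],L^2)$ from a fixed multiple of $e^{-ita_1(k^2-\Delta_y)}(e^{i\lambda y_1}h)$. By Bernstein's inequality the same is true in $L^\infty([0,T],L^r)$.

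Now $\|u_k(t)\|_{L^r}\lesssim\|u(t)\|_{L^r}$, and Galilean invariance removes the factor $e^{i\lambda y_1}$. Letting $\lambda\to\infty$ and then $T\to\infty$, we obtain
\[
\|e^{it\Delta_y}h\|_{L^q(\R,L^r(\R^{d-1}))}\le C\|h\|
\]
with $C$ independent of $h$. Scaling in $\R^{d-1}$ shows that this is incompatible with $s_c(q,r)=0$. \qed

\section{The case of a channel}\label{channel}

We normalize the channel to be $(0,\pi)$, with $a=1$ there. Let $b_-,b_+>1$ be the values of $a$ on the two adjacent layers.

\subsection{The guided modes}\label{modes}
We first extend the adjacent layers to infinity. For $\eta>0$ we look for an eigenfunction of the form
\[
e(x,\eta)=\begin{cases}
e(0,\eta)\,e^{\kappa_-x},&x<0,\\
\cos(kx-\vartheta_-),&0\le x\le\pi,\\
e(\pi,\eta)\,e^{-\kappa_+(x-\pi)},&x>\pi,
\end{cases}
\]
with eigenvalue $E=k^2+\eta^2=b_\pm(\eta^2-\kappa_\pm^2)$. With $p=\eta/k$, the transmission conditions read
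\[
\tan\vartheta_\pm=\frac{b_\pm\kappa_\pm}k=\sqrt{b_\pm\big((b_\pm-1)p^2-1\big)},\qquad \pi k=\pi n+\vartheta_-+\vartheta_+,
\]
where $n\ge0$ is an integer and $0\le\vartheta_\pm<\pi/2$. In other words,
\begin{equation}\label{disp}
k=n+\Theta(\eta/k),\qquad \Theta(p)=\frac1\pi\sum_\pm\arctan\sqrt{b_\pm\big((b_\pm-1)p^2-1\big)}.
\end{equation}

The function $\Theta$ is increasing on $[p_0,\infty)$, where $p_0=(\min b_\pm-1)^{-1/2}$ corresponds to the critical angle. As $p\downarrow p_0$,
\begin{equation}\label{root}
\Theta(p)=\theta_0+\gamma\sqrt{p-p_0}+\gamma'(p-p_0)+O\big((p-p_0)^{3/2}\big),\qquad\gamma>0.
\end{equation}
If $b_-=b_+$, then $\theta_0=\gamma'=0$. We set
\[
\nu=n+\theta_0,\qquad\delta=\eta-p_0\nu.
\]
The function $k\mapsto k-\Theta(\eta/k)$ is increasing. So \eqref{disp} has a solution with $p>p_0$ exactly when $\delta>0$, and this solution is unique. We call the eigenvalue $E(n,\eta)$.

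\subsection{Proof of Theorem \ref{loss}(a)}
Let $n$ be large and $\delta\sim\nu^{1/3}$. Since $k\ge\nu$, we have $p-p_0\le\delta/\nu$, and \eqref{root} gives $k-\nu=O(\nu^{-1/3})$. Therefore
\[
p-p_0=\frac{\delta-p_0(k-\nu)}k=\frac\delta\nu+O(\nu^{-4/3}),\qquad\kappa_\pm\gtrsim\nu^{2/3}.
\]
Using \eqref{root} again, $k-\nu=\gamma\sqrt{\delta/\nu}+\gamma'\delta/\nu+O(\nu^{-1})$. It follows that
\[
E(n,\eta)=(1+p_0^2)\nu^2+2(p_0\nu+\gamma')\delta+\big(\delta^2+2\gamma\sqrt{\nu\delta}\,\big)+O(1).
\]
The second derivative of $\delta^2+2\gamma\sqrt{\nu\delta}$ vanishes at $\delta_*=(\gamma/4)^{2/3}\nu^{1/3}$, and its third derivative is $O(\nu^{-1/3})$ near that point. Put $w=\nu^{1/9}$ and $\eta_*=p_0\nu+\delta_*$. There is then an affine function $\ell$, with slope $O(\nu)$, such that
\[
E(n,\eta)=\ell(\eta)+O(1)\qquad\text{for }|\eta-\eta_*|\le2w.
\]

We return to the original medium. Let
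\[
B=\{(\eta_1,\eta')\in\R^{d-1}:\ |\eta_1-\eta_*|\le w,\ |\eta'|\le1\},
\]
where $\eta'$ is absent if $d=2$. On $B$ we have $|\eta|=\eta_1+O(1/\nu)$, hence $E(n,|\eta|)=\ell(\eta_1)+O(1)$. Choose $\zeta\in C_c^\infty(\R)$ equal to $1$ near $[0,\pi]$ and supported away from the other interfaces, within the three layers under consideration. Define
\[
f(x,y)=\zeta(x)\int_Be^{iy\cdot\eta}e(x,|\eta|)\,d\eta.
\]
Then $\|f\|^2\sim w$. The modes are exponentially small on the support of $\zeta'$, so
\[
\|(H-\ell(D_{y_1}))f\|\lesssim\|f\|,\qquad \|Hf\|\lesssim\nu^2\|f\|.
\]
By the first bound, $e^{-itH}f$ differs by $O(|t|\,\|f\|)$ in $L^2$ from $e^{-it\ell(D_{y_1})}f$. The latter is a translate of $f$ times a unimodular constant.

Uniformly on $B$, we have $k-\nu\to0$ and $\kappa_\pm\to\infty$, and $\vartheta_-$ tends to a constant $\vartheta$. Hence, up to an error $o(\|f\|)$ in $L^2$,
\[
f=\mathbf 1_{(0,\pi)}(x)\cos(\nu x-\vartheta)\int_Be^{iy\cdot\eta}d\eta.
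\]
A fixed proportion of the mass of $f$ thus lies in the box $0<x<\pi$, $|y_1|\le1/(2w)$, $|y'|\le1/2$, whose volume is $O(1/w)$. For $0\le t\le t_0$, with $t_0$ independent of $n$, the same is true of $e^{-itH}f$ and a translate of the box. By H\"older's inequality,
\[
\|e^{-itH}f\|_{L^r}\gtrsim w^{\frac12-\frac1r}\|f\|,\qquad0\le t\le t_0.
\]
We may assume $s\le2$, and then $\|(1+H)^{s/2}f\|\lesssim\nu^s\|f\|$. Letting $n\to\infty$ in \eqref{S} gives the result. \qed

\section{The case of a slab}\label{slab}

We now prove the estimate in Theorem \ref{loss}(b); its optimality is part (a) with $r=4$. Here $d=2$, $a=1$ on $(0,\pi)$, and $a=b>1$ elsewhere. By Lemma \ref{LP} it suffices to show that
\begin{equation}\label{goal}
\|e^{-itH}f\|_{L^4([0,1]\times\R^2)}\lesssim\lambda^{1/36}\|f\|
\end{equation}
when $f$ has energy $\lambda^2$ and $\lambda$ is large. By symmetry we may assume that $f$ has only frequencies $\eta>0$.

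\subsection{The description of the solution}
The spectrum of $H_\eta$ consists of the eigenvalues $E(n,\eta)<b\eta^2$ found in \S\ref{modes}, and of the absolutely continuous part $[b\eta^2,\infty)$ (see \cite{W}). We split $f$ accordingly into a guided part and a radiating part.

We give $\Z\times\R$ the product of the counting and Lebesgue measures, and write $z=(n,\eta)$ and $\delta=\eta-p_0n$. For a bounded set $S\subset\Z\times\R$, a real function $E$ on $S$ and $c\in L^2(S)$, put
\begin{equation}\label{U}
U(t,x,y)=\int_Se^{i(nx+\eta y-tE(z))}c(z)\,dz.
\end{equation}
Let $\K(S,E)$ be the best constant in
\[
\|U\|_{L^4([0,1]\times\T\times\R)}\le\K(S,E)\,\|c\|.
\]
This constant is subadditive in $S$. Adding an affine function to $E$ translates $U$ in $(x,y)$, up to a unimodular factor, and leaves $\K$ unchanged. Adding a bounded function $\sigma$ changes $\K$ by at most a constant factor, as one sees by expanding $e^{-it\sigma}$ in a power series. We also have $\|\chi U\|_{L^4(\R\times\T\times\R)}\lesssim\K(S,E)\|c\|$.

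The main point is the following bound, whose proof is given in \S\ref{proofkey}.

\begin{prop}\label{key}
Let $E(n,\eta)$ be the eigenvalues of the slab, and let $S_\lambda$ be the set where $n\ge0$, $\delta>0$ and $\lambda^2/4\le E\le4\lambda^2$. Then $\K(S_\lambda,E)\lesssim\lambda^{1/36}$.
\end{prop}

We shall use several times the biorthogonality argument of Fefferman and C\'ordoba (\cite{Fe}, \cite{Co}).

\begin{lemma}\label{orth}
Let $w\ge1$, and let $U_m$ be the part of \eqref{U} with $mw\le\eta<(m+1)w$.
\begin{enumerate}
\item[(a)] Suppose that on $S$ we have $\delta=\delta_0+O(w)$, and that $E-|z|^2$ is affine up to an error $O(w^2)$. Then $\|\chi U\|_{L^4}^2\lesssim\sum_m\|\chi U_m\|_{L^4}^2$. In particular, it suffices to bound $\K$ on subsets of $S$ of diameter $O(w)$.
\item[(b)] If $E=b\eta^2+O(w^2)$ on $S$, the same inequality holds in $L^4_{t,y}$ for the restrictions to $x=0$.
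\end{enumerate}
\end{lemma}

\begin{proof}
Expand the fourth power of the norm. In case (a), four frequencies interact only if $z_1+z_2=z_3+z_4$ and $|z_1-z_2|^2=|z_3-z_4|^2+O(w^2)$. Since $S$ lies in a strip of width $O(w)$ around a line $\delta=\delta_0$, this forces
\[
\eta_1+\eta_2=\eta_3+\eta_4,\qquad|\eta_1-\eta_2|=|\eta_3-\eta_4|+O(w).
\]
In case (b) these two relations are immediate. Hence $\{m_3,m_4\}$ lies within $O(1)$ of $\{m_1,m_2\}$, and H\"older's inequality gives the claim.
\end{proof}

\subsection{The guided part}
Let $e_z$ be the normalized eigenfunctions, and let $\kappa=\kappa_\pm$. The guided part of the solution is
\[
\int_{S_\lambda}e^{i(\eta y-tE(z))}e_z(x)c(z)\,dz,\qquad\|c\|\lesssim\|f\|.
\]
On $(0,\pi)$ the function $e_z$ is a combination of $e^{\pm inx}e^{\pm i\theta x}$ with bounded coefficients, where $\theta=k-n\in(0,1)$. Expanding $e^{\pm i\theta x}$ in a power series, we obtain \eqref{goal} inside the slab from Proposition \ref{key}.

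For $x=\pi+X$ with $X>0$, we have $e_z(x)=e_z(\pi)e^{-\kappa X}$, and the normalization gives $|e_z(\pi)|\lesssim\min(1,\sqrt\kappa)$. We claim that if $K\ge1$ and the density in \eqref{U} is supported in $S_\lambda\cap\{\kappa\le K\}$, then
\begin{equation}\label{trace}
\|U(\cdot,0,\cdot)\|_{L^4([0,1]\times\R)}\lesssim K^{1/4}\lambda^{1/36}\|c\|.
\end{equation}
Indeed, on this set $E=b\eta^2+O(K^2)$ and $k=\sqrt{b-1}\,\eta+O(K)$. By Lemma \ref{orth}(b) we may restrict $\eta$ to an interval of length $K$. Then $n$ lies in an interval of length $O(K)$, and \eqref{trace} follows from Bernstein's inequality on $\T$ and Proposition \ref{key}.

For $K=2,4,8,\dots$ let $c_K$ be the part of $c$ with $K/2<\kappa\le K$. When $\kappa\le1$ we have $|e_z(x)|\lesssim(1+X)^{-1/2}$. By \eqref{trace}, the $L^4_{t,y}$ norm of the solution at $x=\pi+X$ is at most a constant times
\[
\lambda^{1/36}\Big((1+X)^{-1/2}\|c\|+\sum_KK^{1/4}e^{-KX/2}\|c_K\|\Big).
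\]
By H\"older's inequality, the fourth power of the sum is at most
\[
CX^{-3/4}\sum_KK^{1/4}e^{-KX/2}\|c_K\|^4.
\]
The integral of this over $X>0$ is $O(\|c\|^4)$. The region $x<0$ is symmetric, so \eqref{goal} holds for the guided part.

\subsection{The radiating part}
We may treat separately the functions that are even and odd about $x=\pi/2$. We write the even case; in the odd case sines and cosines are exchanged.

For $\xi>0$ let $e(x;\xi,\eta)$ be the even generalized eigenfunction with energy $E=b(\xi^2+\eta^2)$, normalized so that it equals $\cos(\xi x+\varphi(\xi,\eta))$ for $x>\pi$. The solution is
\[
\iint e^{i(\eta y-tE)}e(x;\xi,\eta)F(\xi,\eta)\,d\xi\,d\eta,\qquad\|F\|\lesssim\|f\|.
\]
Outside the slab it is the restriction of a free solution with mass $O(\|f\|^2)$, and \eqref{free} applies.

Inside the slab $e=B\cos(k(x-\pi/2))$, where $k^2=E-\eta^2=b\xi^2+(b-1)\eta^2\sim\lambda^2$. The transmission conditions give
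\[
B^{-2}=\cos^2\frac{k\pi}2+\frac1{\epsilon^2}\sin^2\frac{k\pi}2,\qquad\epsilon=\frac{b\xi}k=\frac{\partial k}{\partial\xi}\le\sqrt b.
\]
In particular $B$ is bounded. For the part $\xi\le1$ we fix $x$ and $\xi$ and use the Strichartz estimate on the line, which gives the bound $C\|f\|$.

For the part $\xi>1$ we have $\epsilon\gtrsim1/\lambda$, and we take $k$ as the variable of integration. The solution becomes a sum of two free solutions with frequencies $(\pm k,\eta)$ and with densities of modulus at most $|G|$, where $G=BF/\epsilon$. Moreover,
\[
\|F\|^2\ge\iint\Big(\epsilon\cos^2\frac{k\pi}2+\frac1\epsilon\sin^2\frac{k\pi}2\Big)|G|^2dk\,d\eta\gtrsim\iint\Big(|\sin k\pi|+\frac1\lambda\Big)|G|^2dk\,d\eta.
\]
Write $k=n+\sigma$ with $|\sigma|\le1/2$. For fixed $\sigma$ the phase $k^2+\eta^2$ is $|z|^2$ plus an affine function, so Theorem \ref{known}(a) applies. By the inequalities of Minkowski and Cauchy--Schwarz, the $L^4$ norm in the slab is at most a constant times
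\[
\int_{-1/2}^{1/2}\|G(\cdot+\sigma,\cdot)\|_{L^2(\Z\times\R)}\,d\sigma\lesssim(\log\lambda)^{1/2}\|f\|.
\]
This proves \eqref{goal}, given Proposition \ref{key}.

\subsection{Proof of Proposition \ref{key}}\label{proofkey}
We start with a variant, for general phases, of the counting argument of \cite{TT}.

\begin{lemma}\label{count}
Let $E\in C^2(\R^2)$ and $\alpha,\beta>0$. Suppose that for all $z,z'\in\R^2$ the matrix $\mathcal M=\nabla^2E(z)+\nabla^2E(z')$ satisfies
\[
|\mathcal M_{\eta\eta}|\ge\alpha,\qquad|\det\mathcal M|\ge\beta|\mathcal M_{\eta\eta}|.
\]
If on $S$ the integer $n$ stays in an interval of length $L$, then
\[
\K(S,E)^4\lesssim\alpha^{-1/2}\Big(1+\beta^{-1/2}\log(2+\beta L^2)\Big).
\]
\end{lemma}

\begin{proof}
We apply Plancherel's theorem to $(\chi U)^2$ and then the Cauchy--Schwarz inequality. This gives
\[
\K(S,E)^4\lesssim\sup_{\zeta,\tau}\big|\{z\in S:\ |G(z)-\tau|\le1\}\big|,\qquad G(z)=E(z)+E(\zeta-z).
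\]
Changing signs if necessary, we may assume $G_{\eta\eta}\ge\alpha$. For real $n$ let $g(n)=\min_\eta G(n,\eta)$. Then $g$ is $C^2$ and $|g''|=|\det\nabla^2G|/G_{\eta\eta}\ge\beta$, where the derivatives of $G$ are taken at the minimum.

Since $G_\eta^2\ge2\alpha(G-g)$, for each $n$ the set of $\eta$ with $|G-\tau|\le1$ has measure
\[
O\big(\alpha^{-1/2}(1+|\tau-g(n)|)^{-1/2}\big).
\]
The number of integers in our interval with $|\tau-g(n)|\le2^l$ is $O(1+\min(L,2^{l/2}\beta^{-1/2}))$. We multiply by $\alpha^{-1/2}2^{-l/2}$ and sum over $l\ge0$.
\end{proof}

\emph{Step 1: an explicit phase.} Put $\psi(z)=2n\Theta(\eta/n)$, that is,
\[
\psi(z)=2n\Big(1-\frac2\pi\arctan\frac n{\sqrt{b((b-1)\eta^2-n^2)}}\Big).
\]
We claim that
\begin{equation}\label{phase}
E(z)=|z|^2+\psi(z)+O(1).
\end{equation}
For $n=0$ this is clear. For $n\ge1$ let $\theta=k-n=\Theta(\eta/k)$ and $\tilde\theta=\Theta(\eta/n)\ge\theta$. The inverse function $\Phi$ of $\Theta$ satisfies
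\[
(b-1)\Phi(\theta)^2=1+b^{-1}\tan^2(\pi\theta/2),
\]
so that $(\log\Phi)'(\theta)\ge\theta/b$. Hence
\[
\frac\theta b(\tilde\theta-\theta)\le\log\frac{\Phi(\tilde\theta)}{\Phi(\theta)}=\log\frac kn\le\frac\theta n.
\]
Thus $0\le n(\tilde\theta-\theta)\le b$. Since $E=|z|^2+2n\theta+\theta^2$, this proves \eqref{phase}.

The function $\psi$ is homogeneous of degree one and smooth on the cone $\eta>p_0|n|$. Near the ray $\delta=0$ it has the form
\[
\psi=\sqrt{n\delta}\;\Psi(\delta/n),\qquad\Psi\text{ analytic},\quad\Psi(0)=2\gamma.
\]
On $S_\lambda$ we have $|z|\sim\lambda$. We put $R=\lambda^{1/3}$.

\emph{Step 2: away from the critical angle.} In the region where $|z|\sim\lambda$, $\delta>0$ and $p_0n\ge-\eta/2$, we have
\[
|\nabla^j\psi|\lesssim\lambda^{1/2}\delta^{1/2-j},\qquad j=0,1,2.
\]
We multiply $\psi$ by a cutoff to this region at scale $\lambda$, and by a cutoff to $\delta\ge C_1R/2$ at scale $C_1R$. We obtain a $C^2$ function on $\R^2$ that equals $\psi$ on $S_\lambda\cap\{\delta>C_1R\}$ and has Hessian $O(C_1^{-3/2})$. Fix $C_1$ large. Then Lemma \ref{count} applies with $\alpha,\beta\sim1$, and $\K^4\lesssim\log\lambda$ on this part of $S_\lambda$.

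\emph{Step 3: reduction to a box.} In the strip $0<\delta\le C_1R$ we have $n\sim\lambda$ and
\[
\psi=2\gamma\sqrt{n\delta}+O(1)=O(R^2).
\]
By Lemma \ref{orth}(a) we may assume that $n=n_0+O(R)$ for a fixed $n_0\sim\lambda$. Then $\sqrt{n\delta}=\sqrt{n_0\delta}+O(1)$, so we may replace the phase by
\[
E=|z|^2+\phi(\delta),\qquad\phi(\delta)=2\gamma\sqrt{n_0\delta}.
\]
The function $h=-\phi''$ is decreasing, with $h(\delta)\sim(R/\delta)^{3/2}$.

When $\delta$ is restricted to a compact interval $P\subset(0,\infty)$, we extend $\phi$ to $\R$ by keeping $\phi''$ constant on each side of $P$. The matrix in Lemma \ref{count} is then
\[
\mathcal M=4I-2\bar h\,v\otimes v,\qquad v=(-p_0,1),\quad\bar h\in h(P).
\]
Consequently
\[
|\mathcal M_{\eta\eta}|=2|\bar h-h_1|,\qquad|\det\mathcal M|=8(1+p_0^2)|\bar h-h_2|,
\]
where $h_1=2$ and $h_2=2/(1+p_0^2)$. These two values are distinct. They are taken by $h$ at points $\delta_1,\delta_2\sim R$, near which $|h'|\sim1/R$. We fix $\varepsilon>0$ so small that the intervals $|\delta-\delta_i|\le2\varepsilon R$ are disjoint and lie in $\{\delta\gtrsim R\}$.

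For $\delta\le1/\lambda$ the function $\phi$ is bounded, so $\K\lesssim1$ by Theorem \ref{known}(a). The set where $\delta\ge1/\lambda$ and $|\delta-\delta_i|\ge\varepsilon R$ for $i=1,2$ consists of at most three intervals. On each of them we may take $\alpha,\beta\sim1$, and $\K^4\lesssim\log\lambda$.

\emph{Step 4: the two degenerate values.} Put
\[
w_l=2^lR^{1/3},\qquad\mu_l=w_l/R=2^lR^{-2/3}.
\]
We cover $|\delta-\delta_i|\le\varepsilon R$ by the central interval $|\delta-\delta_i|\le w_0$ and by the $O(\log\lambda)$ intervals
\[
w_l\le\pm(\delta-\delta_i)\le2w_l,\qquad w_l\le\varepsilon R.
\]
On the latter, $h-h_i$ has a fixed sign and has size $\mu_l$.

On the central interval we replace $\phi$ by the quadratic polynomial that has the same value and slope at $\delta_i$, and second derivative $-(h_i+\mu_0)$. The error is $O(w_0^3/R)=O(1)$. This interval can then be treated like those with $l=0$.

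For $i=1$ we have $\alpha\sim\mu_l$ and $\beta\sim1/\mu_l$. Lemma \ref{count} gives
\[
\K^4\lesssim\mu_l^{-1/2}+\log\lambda.
\]
For $i=2$ we have $\alpha\sim1$ and $\beta\sim\mu_l$. Since $\phi''$ is bounded on the interval, Lemma \ref{orth}(a) allows us to take $L\lesssim w_l$. As $\mu_lw_l^2=8^l$, Lemma \ref{count} gives
\[
\K^4\lesssim\mu_l^{-1/2}(1+l).
\]

Finally, $\mu_l^{-1/2}=2^{-l/2}\lambda^{1/9}$. Adding all the pieces, we obtain
\[
\K(S_\lambda,E)\lesssim\lambda^{1/36}\sum_{l\ge0}2^{-l/8}(1+l)^{1/4}+(\log\lambda)^{5/4}\lesssim\lambda^{1/36}.
\]
This proves Proposition \ref{key}, and with it Theorem \ref{loss}(b). \qed

\section{Open Problems}\label{open}

We have found the exact loss only for the $L^4$ norm and the symmetric slab in the plane. For other exponents, for higher dimensions and for other media with a channel, Theorem \ref{loss}(a) gives a lower bound that we do not know to be optimal. A guide made of several layers has a dispersion relation that oscillates quasi-periodically, and the answer may then depend on arithmetic properties of the thicknesses.

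For $d\ge3$, Theorem \ref{main} does not include the endpoint $p=2(d+2)/d$. By Proposition \ref{transfer}, any estimate without loss on $\T\times\R^{d-1}$ at this exponent extends to all media without channels.

Our constants depend on the number of layers and on their thicknesses. It would be interesting to know which profiles with infinitely many layers satisfy the estimates of Theorem \ref{main}, and what becomes of the criterion when the interfaces are curved.

Finally, the regularity threshold for the cubic equation in the slab remains to be found. It would require a bilinear version of Proposition \ref{key}.

\end{document}
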